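\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\WU}{\mathrm{WMSO{+}U}}
\newcommand{\Bnd}{\mathrm{Bnd}}
\newcommand{\SB}{\mathrm{BndSt}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\inc}{\mathsf{i}}
\newcommand{\res}{\mathsf{r}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Pushdown games with WMSO+U conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider games on pushdown graphs in which both players have quantities to keep bounded.

Our main result is that the winner can be computed for every condition definable in weak monadic second-order logic with the unbounding quantifier ($\WU$), and for every Boolean combination of such conditions with stack boundedness. This extends both the decidability of pushdown $\omega B$ games and the decidability of $\WU$ games on finite graphs.

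We then show that the result fails when ``is unbounded'' is replaced by ``tends to infinity'': one implication between two such requirements makes pushdown games undecidable.
\end{abstract}

\section{Introduction}

\noindent{\bf Games with bounds.}
A game on a graph models a system, Eve, facing an environment, Adam, and solving the game amounts to synthesizing a correct system~\cite{BL69}. An $\omega$-regular condition can demand that every request be answered, but not that the delays stay bounded. Finitary conditions~\cite{AH98,CHH09}, conditions with costs~\cite{FZ14} and $\omega B$-conditions~\cite{BC17} fill this gap. They require some counters to remain bounded, without specifying the bound.

\head{Pushdown arenas.}
Recursive programs give rise to pushdown graphs. Games on these graphs were solved by Walukiewicz for parity conditions~\cite{Wal01}, and later for conditions on the boundedness of the stack~\cite{BSW03,Gim04}. Chatterjee and Fijalkow~\cite{CF13} solved them for finitary parity with stack boundedness, and for the conjunction of a parity condition with bounded counters. The latter result rests on two-way cost automata~\cite{BCKPV14}. Its uniform version, in which one bound serves for all plays, extends to safe recursion schemes~\cite{BCCP20}. In these results about counters, one player is responsible for all the bounds.

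\head{Bounds for both players.}
This restriction excludes a very natural specification: \emph{if the delays of the environment are bounded, then so are those of the system}. The logic $\WU$~\cite{Boj11} expresses this specification and, more generally, all Boolean combinations of $\omega$-regular conditions and boundedness of deterministic counters. Its non-weak version is undecidable~\cite{BPT16}.

Boja\'nczyk proved that $\WU$ games are decidable on \emph{finite} arenas~\cite{Boj14}, a result since applied to synthesis over ordered data~\cite{EFK}. Parys proved that $\WU$ can be model-checked on trees generated by recursion schemes~\cite{Par18}, but this does not solve games, since the logic does not quantify over strategies or infinite plays. To our knowledge, the pushdown case was open even for an implication between two finitary conditions.

\head{Quantification order.}
In the specification above, Eve's bound may depend on Adam's. Longer Boolean combinations lead to an alternation $\forall N_1 \exists N_2 \forall N_3 \cdots$ of bounds. With a single bound, one can summarize a recursive call by keeping, for each return state, the worst counter values. With alternating bounds there is no worst case: one return may be better for Eve's counters and another for her attack on Adam's. Trade-offs of this kind are a known obstacle to small strategies in games with counters~\cite{FHKS15}.

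\head{Our contributions.}
We prove one positive and one negative result.

\smallskip\noindent{\it Decidability.}
Pushdown games are decidable for all Boolean combinations of $\WU$ conditions and stack boundedness (Theorem~\ref{thm:main}). The proof removes the counters one at a time, replacing each by counters that are saved on calls and restored on returns. The player who wants a counter to grow must announce on the stack where it will grow. The main new ingredient, Lemma~\ref{lem:descent}, shows that a fixed finite set of marks suffices for this.

\smallskip\noindent{\it Undecidability.}
Pushdown games with the condition ``counter $a$ tends to infinity and counter $b$ does not'' are undecidable (Theorem~\ref{thm:undec}).

\smallskip
Some steps adapt known ideas. The summarization of calls is Walukiewicz's~\cite{Wal01}. Replacing boundedness by an $\omega$-regular condition and pumping a finite-memory strategy follows~\cite{CL10,Boj15}. Nested counters go back to~\cite{BC17}, and cutting an arena into slices is used in~\cite{FHKS15}. The undecidability proof borrows the asymptotic comparison of vectors from~\cite{BPT16} and the use of lossy computations from~\cite{May03}.

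\section{Definitions}

\noindent{\bf Pushdown arenas.}
A \emph{pushdown arena} has finitely many states, divided between Eve and Adam, a finite stack alphabet with a bottom symbol $\bot$, and finitely many transitions. A transition tests the state and the top symbol, changes the state, and performs a \emph{push}, a \emph{pop} or a \emph{skip}. The symbol $\bot$ is never pushed or popped, and every configuration has an enabled transition.

The game starts in a fixed state with stack $\bot$, and the owner of the current state chooses the next move. A finite sequence of moves is a \emph{history} and an infinite one is a \emph{play}. Strategies map histories to moves. All our conditions are Borel, so the games are determined~\cite{Mar75}. To \emph{solve} a game is to compute its winner.

\head{Blocks and summaries.}
A \emph{block} is a factor running from a push to its matching pop. A push is \emph{pending} until it is matched. The \emph{summary} of a history is obtained by replacing each maximal block by its final pop. A \emph{step} of a play is a time after which the stack never becomes lower than it is at that time. Every play has infinitely many steps.

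\head{Counters.}
A counter starts at $0$, and each transition increments it ($\inc$), resets it ($\res$) or does not act on it ($\varepsilon$). The value of a \emph{global} counter after a history is obtained by applying the actions of all its moves. The value of a \emph{local} counter is obtained by applying only the actions of its summary. For example, the stack height is a local counter.

Let $v$ be a factor and $c$ a global counter. The \emph{type} of $v$ for $c$ is its largest action in the order $\varepsilon<\inc<\res$, so types compose by taking maxima. We write $\cost_c(v)$ for the largest number of increments of $c$ in a factor of $v$ that does not reset $c$.

\head{Boundedness conditions.}
Let the transitions be labelled by letters of a finite alphabet $\Sigma$. Let $f:\Sigma^*\to\N$ be a regular cost function, given by a formula of cost monadic logic~\cite{Col13}. The condition $\Bnd(f)$ says that $f$ is bounded on the prefixes of the word labelling the play. The condition $\SB$ says that the stack height is bounded. We call these conditions \emph{atoms}. A \emph{boundedness condition} is a Boolean combination of atoms.

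The logic $\WU$ has first-order quantifiers, quantifiers over finite sets of positions, and a quantifier stating that arbitrarily large finite sets satisfy a formula. By~\cite{Boj11}, each of its sentences translates effectively into a deterministic max-automaton. Such an automaton increments, resets, takes maxima of and outputs its registers. It accepts according to a Boolean combination of statements ``the outputs of register $c$ are bounded''.

The largest output of $c$ on a finite word is, up to a constant factor, a regular cost function: one says that every chain of register dependencies ending in an output of $c$ has at most $N$ increments. Hence every $\WU$ condition is effectively a boundedness condition.

We use one further result about cost functions.

\begin{theorem}[History-determinism~\cite{Col09,CF16}]\label{thm:hd}
Given a regular cost function $f$, one can compute a complete nondeterministic automaton $H_f$ with counters on finite words such that, for some non-decreasing $\alpha:\N\to\N$:
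\begin{enumerate}
\item if $H_f$ has an accepting run on $u$ whose counters stay at most $N$, then $f(u)\le\alpha(N)$;
\item for each $N$ there is a rule $\rho_N$, choosing transitions from the letters read so far, whose run on any word $u$ with $f(u)\le N$ is accepting and keeps the counters at most $\alpha(N)$.
\end{enumerate}
\end{theorem}

\head{Counter games.}
A \emph{counter game} is a pushdown arena with finitely many global and local counters, each having a \emph{priority} in $\N$. Eve wins a play if the least priority of an unbounded counter is even.

Our counter games always contain a \emph{clock}: a local counter that is never reset and is incremented by every move, except possibly by boundedly many auxiliary moves in a row. The clock is unbounded on every play, so the definition is symmetric in the two players.

Global counters $g_1,\dots,g_m$ are \emph{nested} if every move that acts on $g_j$ resets $g_{j+1},\dots,g_m$. We call $g_1$ the \emph{outermost} counter.

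\begin{example}\label{ex:basic}
Say that a counter \emph{diverges} if it is incremented infinitely often and reset finitely often. In the following arena, adapted from~\cite{CF13}, one player pushes as many symbols as she likes and then pops them all. A global counter is incremented at each pop and reset at the bottom, after which she starts again. She can make this counter unbounded, although it diverges on no play. We shall see that local counters cannot be exploited in this way.
\end{example}

\section{Solving pushdown games with boundedness conditions}

Our main result is the following.

\begin{theorem}\label{thm:main}
Solving pushdown games with boundedness conditions is decidable. In particular, solving pushdown games with $\WU$ conditions is decidable.
\end{theorem}

The proof has four steps. We reduce to counter games (Proposition~\ref{prop:logic}), make the global counters nested (Proposition~\ref{prop:nest}), remove them one by one (Proposition~\ref{prop:elim}), and solve the remaining game (Proposition~\ref{prop:local}). The third step is the difficult one and occupies Sections~\ref{sec:layers} and~\ref{sec:elim}. This section deals with the other three.

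\subsection{From boundedness conditions to counter games}

\begin{proposition}\label{prop:logic}
Given a pushdown game with a boundedness condition, one can compute a counter game with the same winner.
\end{proposition}

\begin{proof}
The \emph{profile} of a play is the set of atoms of the condition that it satisfies. List all sets of atoms as $P_1,\dots,P_n$, so that $P_i\subsetneq P_j$ implies $i<j$.

\emph{Claim $j$} says that the profile is $P_i$ for some $i>j$, or equivalently that it contains some $P_i$ with $i>j$. The \emph{owner} of claim $j$ is the player who loses the plays of profile $P_j$. Thus a play is lost by the owner of the first false claim. Give claim $j$ priority $2j$ if Adam owns it, and $2j+1$ otherwise. Claim $n$ is always false, and is represented by the clock.

For $j<n$, we add auxiliary moves by which the owner defends claim $j$. He holds a \emph{guess} $P_i$ with $i>j$.
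\begin{itemize}
\item For each atom $\Bnd(f)$ in the guess, he runs his own copy of $H_f$, choosing a transition after each letter. Its counters are global counters of the game.
\item While $\SB$ is in the guess, every push increments a local counter.
\item After each letter he may \emph{restart}. He then chooses a new guess, and puts each automaton in any state reachable on the letters read so far.
\item One more global counter, never reset, is incremented at each restart and whenever a running automaton is in a rejecting state.
\end{itemize}
All these counters have the priority of claim $j$.

If they are bounded, then the guess is eventually constant, and its atoms hold by item~1 of Theorem~\ref{thm:hd}. So claim $j$ is true.

Conversely, the owner has a way of playing that keeps them bounded whenever claim $j$ is true. For each $i>j$, consider the largest value reached so far by the quantities that $P_i$ requires to be bounded. Let $N$ be the least of these numbers. He guesses the first $P_i$ attaining $N$, follows the rules $\rho_N$, and restarts whenever $N$ or $i$ changes. If claim $j$ is true, then $N$ and $i$ are eventually constant, and item~2 applies.

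The winner of the original game plays his winning strategy and defends his claims in this way. The first false claim is his opponent's, so one of its counters is unbounded. All his own earlier claims have bounded counters. Hence he wins the counter game.
\qed
\end{proof}

\subsection{Nested counters}

\begin{proposition}\label{prop:nest}
Given a counter game, one can compute a counter game with the same winner whose global counters are nested.
\end{proposition}

\begin{proof}
We process the global counters by increasing priority. On every play, we preserve the least priority of an unbounded processed counter.

Suppose that we have nested counters $d_1,\dots,d_m$ and that $c$ is next. Replace $c$ by counters $e_0,\dots,e_m$ of the same priority, nested in the order $e_0,d_1,e_1,\dots,d_m,e_m$. They behave as follows, using finitely many extra states.
\begin{itemize}
\item A move that acts on $d_j$ resets $e_j,\dots,e_m$.
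\item A move that acts on no $d_j$ acts on $e_m$ as it did on $c$.
\item A move that resets $d_j$, and does not act on $d_1,\dots,d_{j-1}$, acts on $e_{j-1}$ by the type for $c$ of the factor since the previous reset of $d_j$, this move included.
\end{itemize}
The $d_j$ are unchanged, and if $c$ is bounded then so are the $e_j$. It remains to show that $c$ is bounded when all the $d_j$ and $e_j$ are bounded by some $B$.

Consider factors that do not reset $c$ and do not act on $d_1,\dots,d_j$. We show by downward induction on $j$ that they increment $c$ at most some number $B_j$ of times. We can take $B_m=B$.

To pass from $j$ to $j-1$, cut the factor after each reset of $d_j$. Each piece increments $d_j$ at most $B$ times, so it increments $c$ at most $(B+1)(B_j+1)$ times. Apart from the first and last pieces, no piece resets $e_{j-1}$, and each piece that increments $c$ also increments $e_{j-1}$. So at most $B+2$ pieces increment $c$. The case $j=0$ bounds $c$.
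\qed
\end{proof}

\subsection{The special case of local counters}

\begin{proposition}\label{prop:local}
Solving counter games without global counters is decidable.
\end{proposition}

\begin{proof}
We use the finite game of~\cite{Wal01}. A position is a triple $(q,\gamma,Y)$ consisting of a state, a top symbol and a set of pop transitions. Initially $Y=\emptyset$. The owner of $q$ chooses a transition.
\begin{itemize}
\item A skip updates the state and emits its counter actions.
\item A pop ends the game, and Eve wins if and only if it belongs to $Y$.
\item After a push of $\gamma'$ leading to $q'$, Eve proposes a set $Z$ of transitions that pop $\gamma'$. Adam may \emph{enter}, moving to $(q',\gamma',Z)$ and emitting the actions of the push. He may instead \emph{jump} with some $\delta\in Z$, moving to $(q'',\gamma,Y)$, where $q''$ is the target of $\delta$, and emitting the actions of $\delta$.
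\end{itemize}
Eve wins an infinite play if the least priority of a diverging counter is even. This condition is $\omega$-regular, so we can compute the winner, who has a finite-memory winning strategy~\cite{BL69}. We show that the same player wins the counter game.

The winner can play so that the summary of every history corresponds to a history of the finite game consistent with this strategy.
\begin{itemize}
\item If the winner is Eve, she treats each push as if Adam had entered. The matching pop $\delta$, if it occurs, lies in $Z$ because her strategy is winning. She then resumes as if Adam had jumped with $\delta$.
\item If the winner is Adam, let $Z^*$ be the set of pops of $\gamma'$ with which he would not jump after any proposal. He answers $Z^*$ by entering, and follows that play. The matching pop $\delta$ lies outside $Z^*$ because his strategy is winning. He then resumes from a proposal that he answers by jumping with $\delta$.
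\end{itemize}

Suppose that the winner nevertheless loses a resulting play. Let $c$ be an unbounded counter of least priority in that play, and let $B$ bound the counters of smaller priority.

Some summary contains a long factor with many increments and no reset of $c$. In it we find a loop that increments $c$ and returns to the same position, the same memory state, and the same values of the counters of smaller priority. Repeating this loop gives a play of the finite game consistent with the strategy. On it $c$ diverges and no counter of smaller priority does. The winner loses this play, a contradiction.
\qed
\end{proof}

\section{A game on layers}\label{sec:layers}

In this section we isolate the combinatorial core of the proof. Informally, a layer is a stack symbol, a lane is a way of returning from it, and $x$ is the value of a counter in a history that Eve imagines. She may occasionally exchange this history for another one in the same lane. She wants either to keep $x$ bounded, or to see many increments at places announced in advance.

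Fix a finite set $\Lambda$ of \emph{lanes}. A \emph{layer} is a family of numbers $m_s(\lambda)\in\N\cup\{\infty\}$, for $\lambda\in\Lambda$ and $0\le s\le2|\Lambda|$, that is non-increasing in $s$. Layers are stacked one at a time. A \emph{marking rule with $d$ tracks} decides on which of the $d$ tracks each layer is marked, knowing only that layer and those below it.

Fix integers $a\ge0$, $K\ge1$ and $r\ge2$. In a \emph{descent}, a token visits consecutive layers downwards, starting anywhere. It carries a \emph{value} $x$, initially at most $a$, and a \emph{grade} $s$, initially $0$. Each visit proceeds as follows.
\begin{enumerate}
\item An opponent makes the token arrive either \emph{idle}, with $x$ and $s$ unchanged, or with a \emph{gain}. In the latter case $x$ becomes any number at most $x+K$, and $s$ becomes $0$.
\item He names a lane $\lambda$ such that $m_s(\lambda)\le x$ in the current layer.
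\item Eve may \emph{hop}, possibly several times. A hop of \emph{class} $k<2|\Lambda|$ sets $x$ to $m_k(\lambda)$, which must be finite, and sets $s$ to $k+1$.
\end{enumerate}
A \emph{streak} occurs when the token has visited $r$ consecutive marked layers of one track, with a gain between any two successive ones among them.

\begin{lemma}\label{lem:descent}
Let $d=2^{|\Lambda|}-1$. There is a function $R(K,r)$ with the following property. For all $a,K,r$, there are a marking rule with $d$ tracks and a hopping rule such that, in every descent and until a streak occurs:
\begin{itemize}
\item $x\le a+R(K,r)$;
\item Eve makes no hop before the first gain, and at most $2|\Lambda|$ hops from one gain to the next.
\end{itemize}
\end{lemma}

The point is that neither the number of tracks nor the number of hops depends on $a$, $K$ or $r$.

\begin{proof}
We prove a stronger statement by induction on $p\le|\Lambda|$. Each layer now comes with a set of at most $p$ \emph{admitted} lanes, and the initial grade is arbitrary. Between items 2 and 3, a \emph{supervisor} may set $x$ to any value at most $a$, and change $s$. He must do so if $x>a$ and the lane is not admitted.

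We construct rules with $2^p-1$ tracks and a number $R_p$, depending only on $K$ and $r$, such that the following holds until a streak occurs.
\begin{enumerate}
\item[(i)] We have $x\le a+R_p$ at all times, including before the supervisor acts.
\item[(ii)] Eve hops only when $x>a$, with classes less than $2p$, and at most $2p$ times from one gain to the next.
\end{enumerate}
Note that, by (ii), $x>a$ implies $s\le2p$. The lemma is the case $p=|\Lambda|$, with all lanes admitted and a supervisor who never acts.

For $p=0$ the supervisor restores $x\le a$ at each visit, so $R_0=K$ works. For $p\ge1$, put
\[
k=2p-2,\qquad W=R_{p-1}+K,\qquad a_j=a+(r-j)W\quad(0\le j\le r),\qquad R_p=(r+1)W.
\]
Let $k_0=k+1$, and $k_j=k$ for $j\ge1$. An admitted lane $\lambda$ is \emph{$j$-admitted} if
\[
a_j<m_{k_j}(\lambda)\le a_j+R_{p-1}.
\]
A layer is \emph{$j$-critical} if all its admitted lanes are $j$-admitted.

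\smallskip\noindent\emph{Subroutines.}
A layer that is not $j$-critical has at most $p-1$ lanes that are $j$-admitted. On a sequence of such layers we can apply the induction hypothesis, with $a_j$ in place of $a$. We call this \emph{routine $j$}.

Eve supervises routine $j$ as follows. Suppose that the token arrives with $x>a_j$ in a lane $\lambda$ that is not $j$-admitted. If our own supervisor acts, then $x\le a\le a_j$ and there is nothing left to do. Otherwise $\lambda$ is admitted. By induction $x\le a_j+R_{p-1}$ and $s\le k$, so $m_{k_j}(\lambda)\le a_j+R_{p-1}$. Since $\lambda$ is not $j$-admitted, $m_{k_j}(\lambda)\le a_j$. Eve makes a hop of class $k_j$, which we call an \emph{escape}.

Thus a token that starts routine $j$ with $x\le a_j$ keeps $x\le a_j+R_{p-1}$. It arrives at the first layer after the routine with $x\le a_j+W$.

\smallskip\noindent\emph{Marks.}
Removing the $0$-critical layers cuts the sequence of layers into \emph{segments}. In a segment, let $t_1$ be the lowest $1$-critical layer, $t_2$ the lowest $2$-critical layer above $t_1$, and so on up to $t_r$, as far as these exist. These layers are the \emph{rungs}, and we mark them on a new track.

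For $1\le j\le r$, \emph{zone $j$} consists of the layers strictly between $t_{j-1}$ and $t_j$. Zone $1$ starts at the bottom of the segment, and a zone whose upper rung does not exist extends to the top of the segment.

Routine $j$ marks zone $j$, all zones sharing the same $2^{p-1}-1$ tracks. Routine $0$ marks the whole segment on $2^{p-1}-1$ further tracks. All marks depend only on the current layer and those below.

\smallskip\noindent\emph{Hops.}
We ensure that the token leaves every $0$-critical layer with $x\le a$, so that it enters every segment with $x\le a$.

Call the token \emph{covered} if it starts zone $j$, or a possibly empty final part of it, with $x\le a_j$, and moreover $x\le a$ or $s\le k+1$. This is the case when it enters a segment below $t_r$, or a segment without $t_r$.

For a covered token, Eve uses routine $j$ in zone $j$ and does nothing at the rungs. The property ``$x\le a$ or $s\le k+1$'' is preserved. The token arrives at $t_{j-1}$ with $x\le a_j+W=a_{j-1}$, so it remains covered.

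After zone $1$, it arrives at a $0$-critical layer with $x\le a_0$. Suppose that $x>a$ after the supervisor's turn. Then the lane is admitted, hence $0$-admitted, and
\[
a_0<m_{k+1}(\lambda)\le m_s(\lambda)\le x\le a_0,
\]
which is impossible. The same argument applies when a $0$-critical layer is the first one visited or directly follows another, since then $x\le a+K\le a_0$, and $s=0$ if $x>a$.

It remains to treat a token that enters a segment at or above $t_r$. Until it becomes covered, Eve uses routine $0$ outside the rungs, starting it afresh after each rung. At the rung $t_j$, after the supervisor's turn, there are two cases.
\begin{itemize}
\item Suppose that $x\le a$, or that $j<r$ and there has been no gain since $t_{j+1}$. Then the token is covered in zone $j$. Indeed, in the latter situation either $x\le a$, or $x\le a_j$ and $s=k+1$ by the hop made at $t_{j+1}$.
\item Otherwise the lane is admitted, hence $j$-admitted. Eve makes a hop of class $k$, which gives $x\le a_j+R_{p-1}\le a_{j-1}\le a_0$.
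\end{itemize}
If the second case applies at all of $t_r,\dots,t_1$, then a streak has occurred.

\smallskip\noindent\emph{Bounds.}
The value never exceeds $a_0+W=a+R_p$, which is (i). All hops take place with $x>a$ and have class at most $k+1<2p$.

A run of routine $j$ starts with $x\le a_j$, so it causes no hop before a gain occurs in that run. From one gain to the next, the routines therefore cause at most $2p-2$ hops and one escape.

There is also at most one hop at a rung. If no gain follows that hop, the token becomes covered at the next rung and leaves the next $0$-critical layer with $x\le a$. This proves (ii).
\qed
\end{proof}

\section{Eliminating a global counter}\label{sec:elim}

In this section we prove the remaining step of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:elim}
Given a counter game with $m\ge1$ nested global counters, one can compute a counter game with $m-1$ nested global counters and the same winner.
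\end{proposition}

Let $\G$ be the game, $h$ its outermost counter, and $C$ the set of its other global counters. By symmetry we assume that $h$ has even priority, so that Eve would like it to be unbounded. By splitting transitions, we assume that only skips act on global counters.

An increment of $h$ is a \emph{gain}. An \emph{event} is a gain or a reset of $h$. Every event resets all the counters in $C$.

\subsection{The reduced game}

Section~\ref{sec:lanes} defines a finite set $\Lambda$ that is computable from $\G$. Let $d=2^{|\Lambda|}-1$. The game $\G'$ is played like $\G$, with $2d$ tracks. Before each push, Eve chooses the tracks on which the new symbol is \emph{marked}. Adam then chooses on which of these tracks it is also \emph{flagged}.

Let $u_0,\dots,u_n$, with $n\ge1$, be consecutive marked symbols of one track, listed downwards, with $u_0$ and $u_n$ flagged on that track. The pop of $u_n$ is a \emph{success} if $h$ has not been reset since the pop of $u_0$, and there is a gain between the pops of $u_i$ and $u_{i+1}$ for every $i<n$.

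The counter $h$ is removed, although events still reset the counters in $C$. We add the following local counters, all with the priority of $h$.
\begin{itemize}
\item A counter $\ell$. A skip acts on it as on $h$, and a pop acts on it by the type for $h$ of the block that it ends.
\item A \emph{track counter} for each track. It is incremented by the push of a marked, unflagged symbol, and reset by the push of a flagged symbol.
\item A counter that is incremented by each pop whose block contains a success, and is never reset. It is bounded if and only if there are finitely many successes.
\end{itemize}
These actions are definable in monadic second-order logic over the history with its push--pop matching. A deterministic visibly pushdown automaton therefore computes them~\cite{AM09}. Taking the product with it makes $\G'$ a counter game.

In Example~\ref{ex:basic}, Eve marks every symbol. If Adam leaves longer and longer gaps between his flags, the track counter is unbounded. Otherwise Eve can score infinitely many successes.

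\begin{lemma}\label{lem:adam}
If Adam wins $\G$, then he wins $\G'$.
\end{lemma}

\begin{proof}
Adam follows his strategy for $\G$. He flags a mark when its track counter exceeds all the values taken by $h$ so far. It suffices to show that the new counters are bounded whenever $h$ is.

This is clear for the track counters, and for $\ell$ because $\ell\le h$. In a success, $h$ reaches $n$, and $n$ exceeds all the values that $h$ took before $u_0$ was pushed. So if $h$ is bounded, only finitely many symbols play the role of $u_0$. Each does so in finitely many successes.
\qed
\end{proof}

From now on we fix a winning strategy $\sigma$ for Eve in $\G$, and construct a winning strategy for her in $\G'$.

\subsection{Virtual histories}

Eve maintains a history $\eta$ of $\G$ consistent with $\sigma$, called the \emph{virtual history}. It has the same summary as the real history, auxiliary information aside. It therefore has the same configuration and the same values of the local counters of $\G$. She chooses her moves by applying $\sigma$ to $\eta$, and appends every move played to $\eta$.

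For a push $p$, let $\eta_p$ be the virtual history just after $p$. A \emph{node at $p$} is a history consistent with $\sigma$ that extends $\eta_p$ and ends with the pop matching $p$. A \emph{record} for a counter is a move that takes it above all its earlier values in the history. The \emph{signature} of a node consists of:
\begin{itemize}
\item its last transition;
\item the type for $h$ of its part after $\eta_p$;
\item the set of counters of $\G$ that have a record in this part.
\end{itemize}

When $p$ is popped, $\eta$ is a node at $p$. Eve may then \emph{replace} it by any node at $p$ with the same signature. This preserves the summary. It also ensures that real and virtual blocks have the same type for $h$.

Let $\eta_t$ be the virtual history at a step $t$, after any replacements made at that time. It is a prefix of all later virtual histories. So the $\eta_t$ converge to a play $\pi^*$ consistent with $\sigma$. The \emph{virtual value} of a counter at a given time is its value at the end of the current virtual history.

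\begin{lemma}\label{lem:virtual}
A counter of $\G$ is bounded in $\pi^*$ if and only if its virtual values are bounded.
\end{lemma}

\begin{proof}
Fix a counter $c$ and a step $t$. Consider the statement ``the current virtual history has a record for $c$ after $\eta_t$''. Replacements do not change its truth value, and appending moves cannot make it false. So it eventually holds if and only if $\pi^*$ has a record for $c$ after $\eta_t$.

If $c$ is bounded in $\pi^*$, choose $t$ beyond its last record. The statement then never holds, so the virtual values are bounded.

If $c$ is unbounded in $\pi^*$, then for every step $t$ the statement becomes true when some move is appended. At that time the virtual value exceeds all the values of $c$ in $\eta_t$. Hence the virtual values are unbounded.
\qed
\end{proof}

\subsection{Descents and lanes}\label{sec:lanes}

\noindent{\bf Descents.}
A push \emph{opens a tier} if no other push is pending, or if an event has occurred since the previous pending push. Otherwise it joins the tier of that push. We distinguish two kinds of descents.
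\begin{itemize}
\item Each reset of $h$ starts an \emph{outer descent}. It visits the pushes pending at that time, as they are popped, and lasts until the next reset of $h$.
\item Suppose that $p_1$ opened a tier and is still pending, and that the first event after $p_1$ is a gain. This gain starts an \emph{inner descent}. It visits the pending pushes of the tier, as they are popped. It lasts until $h$ is reset or $p_1$ is popped. In the latter case we say that the tier \emph{closes}.
\end{itemize}
A pop whose block has type $\res$ for $h$ is a visit of the current outer descent. A pop whose block has type $\inc$ is a visit of an inner descent. Other pops are not visits, and Eve makes no replacement at them.

An \emph{episode} begins at a visit that is not already part of an episode. It lasts until the next event or the next closing of a tier. Its visits are consecutive visits of one descent. A visit begins a new episode exactly when it is the first visit of its descent, or when there has been a gain since the previous one.

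\head{Lanes.}
An \emph{outcome} is a triple $(g,\tau,S)$, where $g$ is a signature, $\tau\in\{\varepsilon,\inc,\res\}^C$ and $S\subseteq C$. A \emph{lane} is a triple $(g,F,S)$, where $g$ is a signature, $F$ is a set of outcomes and $S\subseteq C$. Let $\Lambda$ be the set of lanes, and let $L=2|\Lambda|+1$.

For $c\in C$, let $M_c(p)$ be one plus the largest real value of $c$ before the push $p$. Write $\tau(v)$ for the tuple of types of a factor $v$ for the counters in $C$.

Let $y$ be a node at $p$ whose signature has type $\inc$, and let $p_1$ be the push that opened the tier of $p$. We define $\Out_k(y)$ as the set of outcomes $(g,\tau(v),S)$ such that:
\begin{itemize}
\item $v$ contains no event, and $yv$ is a node at $p_1$ with signature $g$;
\item $\cost_c(v)\le kM_c(p)$ for all $c\in S$.
\end{itemize}
For all other nodes, $\Out_k(y)=\emptyset$.

For $0\le s\le L$, a node $y$ at $p$ \emph{$s$-fits} the lane $(g,F,S)$ if:
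\begin{itemize}
\item $y$ has signature $g$, and $\Out_{L-s}(y)\subseteq F$;
\item each $c\in S$ has value at most $LM_c(p)^2+sM_c(p)$ at the end of $y$.
\end{itemize}
This condition weakens as $s$ grows. The \emph{layer of $p$} is defined by
\[
m_s(\lambda)=\min\{\text{value of $h$ at the end of $y$}\mid y\text{ is a node at $p$ that $(s+1)$-fits }\lambda\},
\]
with $\min\emptyset=\infty$. It is determined at the time of the push. A hop of class $k$ in lane $\lambda$ is the replacement of $\eta$ by a node that attains $m_k(\lambda)$.

\head{The current lane.}
Let $z$ be the virtual history on arrival at the first visit of an episode, and let $p$ be the push being popped. We give $z$ the lane formed by its signature, the set $\Out_L(z)$, and the set of counters $c\in C$ of value at most $LM_c(p)^2$. Then $z$ $0$-fits its lane.

The \emph{anchor} is initially $z$, and afterwards the node chosen by the latest hop. A hop does not change the lane.

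Suppose that the anchor $y$, a node at $p$, $s$-fits its lane $(g,F,S)$, with $s<L$. Suppose that at a later visit of the episode the virtual history is $yv$, a node at $p'$. Put
\begin{align}
T&=\{c\in C\mid M_c(p')=M_c(p)\text{ and }\cost_c(v)\le M_c(p)\},\notag\\
F'&=\{(g',\tau',S')\mid (g',\tau(v)\tau',S'\cap T)\in F\}.\label{eq:update}
\end{align}
We give $yv$ the lane formed by its signature, $F'$ and $S\cap T$.

The node $yv$ $(s+1)$-fits this lane. Indeed, if $v'$ witnesses $(g',\tau',S')\in\Out_{L-s-1}(yv)$, then $vv'$ witnesses $(g',\tau(v)\tau',S'\cap T)\in\Out_{L-s}(y)$. Moreover, the value of each $c\in T$ has grown by at most $M_c(p)$.

Consequently, the current node $1$-fits its lane before the first hop of the episode, and $(k+2)$-fits it after a hop of class $k$. Let $x$ be the virtual value of $h$, and let $s$ be the grade defined in Section~\ref{sec:layers}. We have shown that $m_s(\lambda)\le x$ at every visit, as required there.

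\head{Closing a tier.}
When a tier closes, Eve makes one more replacement, which undoes the hops of the current episode. Let $y$ be the current node, with lane $(g,F,S)$. Let $w$ be the sequence of moves really played since the episode began at $z$.

The empty continuation of $y$ shows that $(g,\varepsilon,C)\in F$. Unfolding~\eqref{eq:update} back through the anchors gives
\[
(g,\tau(w),T^*)\in\Out_L(z),
\]
where $T^*$ is the intersection of the sets $T$ used along the way.

So there is a factor $w^*$ without events such that $zw^*$ is a node with the same signature as $y$, and
\begin{equation}\label{eq:shadow}
\tau(w^*)=\tau(w),\qquad \cost_c(w^*)\le LM_c(p)\quad\text{for all }c\in T^*.
\end{equation}
Here $z$ is a node at $p$. Eve replaces $\eta$ by $zw^*$.

\subsection{The strategy}

At any time, let $M$ be one plus the largest value taken so far by $\ell$ or by a track counter. Using the function $R$ of Lemma~\ref{lem:descent}, define numbers depending on $M$ by
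\[
B_M=1,\qquad K_j=MB_{j+1},\qquad B_j=K_j+R(K_j,2M)\qquad(j=M-1,\dots,0,-1).
\]
At each push, Eve applies the marking rule of Lemma~\ref{lem:descent} twice, each time on its own $d$ tracks.
\begin{itemize}
\item For inner descents, she applies it to the layers of the pending pushes of the current tier. The parameter $a$ is the virtual value of $h$, and $K=K_j$ and $r=2M$, where $j$ is the value of $\ell$. All of these are taken at the opening of the tier.
\item For outer descents, she applies it to the layers of the longest top segment of pending pushes that were made with the current value of $M$. The parameters are $a=0$, $K=K_{-1}$ and $r=2M$.
\end{itemize}

In each descent she follows the corresponding hopping rule, with the current lanes defined above. An arrival counts as a gain if the play contains a gain since the previous visit, or since the start of the descent.

She stops hopping in a descent once the lemma no longer applies to it. This happens if $x$ grows by more than $K$ between two visits, if a streak occurs, or if an outer descent leaves the segment in which it began. She always makes the replacement at the closing of a tier.

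On every play, each episode thus contains at most $2|\Lambda|=L-1$ hops.

\subsection{Correctness}

Fix a play of $\G'$ consistent with this strategy.

\begin{lemma}\label{lem:inner}
For each $c\in C$, the real values of $c$ are bounded if and only if its virtual values are bounded.
\end{lemma}

\begin{proof}
Write $c$ and $\hat c$ for the real and virtual values. Outside episodes, they undergo the same actions. An event sets both to $0$. An episode that ends with a closing applies $w$ to the real value and $w^*$ to the virtual value, and these two factors have the same type.

Suppose that $\hat c\le B$ at all times, with $B\ge1$. The real moves of an episode form at most $L$ factors, each of which is appended to the virtual history without any replacement in between. Their total cost is therefore at most $LB$.

It follows by induction that $c\le LB(\hat c+1)$ outside episodes. Indeed, at a closing:
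\begin{itemize}
\item if $w$ has type $\varepsilon$, neither value has changed;
\item if it has type $\inc$, then $c$ has grown by at most $LB$ and $\hat c$ by at least $1$;
\item if it has type $\res$, then $c\le LB$.
\end{itemize}
During an episode, $c$ can grow by at most $LB$ more. So $c$ is bounded.

Conversely, suppose that $c$ is bounded, and let $N$ be one plus its maximum. Choose a step after which $M_c(p)=N$ for all new pushes $p$. If no event follows this step, then there are no more replacements, and $\hat c$ is bounded.

Otherwise, consider the play from such an event on. All later visits concern pushes with $M_c(p)=N$, so $c$ belongs to every set $T$ in~\eqref{eq:update}. By~\eqref{eq:shadow}, the same three cases give $\hat c\le LN(c+1)\le LN^2$ outside episodes.

Hence $c$ belongs to the last component of the lane at the start of each episode, and it stays there. Every anchor then has $\hat c\le LN^2+LN$, and the moves following an anchor add at most $N$.
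\qed
\end{proof}

\begin{lemma}\label{lem:outer}
If the new counters of $\G'$ are bounded, then the virtual values of $h$ are bounded.
\end{lemma}

\begin{proof}
Suppose first that $h$ is reset finitely often. Since $\ell$ is bounded, there are then finitely many gains, and the virtual value of $h$ is eventually constant.

Otherwise, choose a step after which $M$ is constant and there is no success. Consider the play from a later reset of $h$ on. Every push visited from then on was made with the final value of $M$.

No streak occurs in this part of the play. Indeed, track counters stay below $M$, so among any $M$ consecutive marks of a track one is flagged. A streak of $2M$ marks would contain two flagged marks, and hence a success.

We prove the following by downward induction on $j<M$.
\begin{quote}
If a tier is opened with $\ell=j$ and with virtual value $b$ for $h$, then the virtual value of $h$ stays at most $b+B_j$ until $h$ is reset or the opening push is popped. The replacements made at that pop are included.
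\end{quote}
The value is $b$ until the inner descent of the tier starts. Consider the part of the play from the start of the descent, or from one of its visits, up to the next visit if there is one. It consists of skips and of blocks, the last of which may be unfinished.

Each of these blocks opens a new tier, with $\ell\ge j+1$. Each gain made by one of the skips increments $\ell$, and so does each finished block that contains a gain. There are therefore fewer than $M$ of them. By induction, each of them raises the virtual value by at most $B_{j+1}$, and so does an unfinished block. The total increase is at most $K_j$.

So Lemma~\ref{lem:descent} applies throughout the descent. The value is at most $b+R(K_j,2M)$ at visits, and at most $b+B_j$ between them. The replacement at the closing restores the value held at an earlier visit. This completes the induction.

The same argument applies to an outer descent, with $b=0$ and $j=-1$, because the blocks between its visits open tiers with $\ell\ge0$. Hence the virtual value of $h$ stays at most $B_{-1}$.
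\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:elim}]
By Lemmas~\ref{lem:virtual} and~\ref{lem:inner}, a counter of $\G$ other than $h$ is bounded in the real play if and only if it is bounded in $\pi^*$. For local counters, this uses the equality of real and virtual values.

By Lemmas~\ref{lem:virtual} and~\ref{lem:outer}, if $h$ is unbounded in $\pi^*$, then some new counter is unbounded in the real play. The new counters have the same even priority as $h$.

Since Eve wins $\pi^*$, she therefore wins the real play. So if she wins $\G$, she wins $\G'$. Lemma~\ref{lem:adam} and determinacy give the converse.
\qed
\end{proof}

Propositions~\ref{prop:logic} and~\ref{prop:nest}, repeated use of Proposition~\ref{prop:elim}, and Proposition~\ref{prop:local} together prove Theorem~\ref{thm:main}.

\section{Pushdown games with counters that tend to infinity}

For a global counter $c$, call its value just before a reset an \emph{output}. The statement ``the outputs of $c$ are unbounded'' is definable in $\WU$, so Theorem~\ref{thm:main} covers all Boolean combinations of such statements.

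Let $\Lim(c)$ say instead that $c$ has infinitely many outputs and that they tend to infinity. This is the basic condition of $\omega S$-automata~\cite{BC17}.

\begin{theorem}\label{thm:undec}
It is undecidable whether Eve wins a given pushdown game with two global counters $a,b$ and the condition $\Lim(a)\wedge\neg\Lim(b)$.
\end{theorem}

\noindent{\bf An undecidable problem.}
A regular language $\mathcal R\subseteq(D\times D)^+$ is a relation between words of equal length. It is undecidable whether $\mathcal R$ has an infinite path $u_0\mathrel{\mathcal R}u_1\mathrel{\mathcal R}\cdots$.

To see this, let words encode a configuration of a deterministic Turing machine on a finite tape, together with one bit per cell. A non-halting configuration makes one move and turns one bit from $0$ to $1$. It has no successor if it lacks space or a bit $0$. A halting configuration goes to the initial one, with all bits $0$. An infinite path must return to the initial configuration infinitely often, so one exists if and only if the machine halts.

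By tagging positions with their parity, we may assume that adjacent letters differ in all the words related by $\mathcal R$.

\head{The game.}
A \emph{list} is a sequence of \emph{cells}, each consisting of a letter of $D$ and a number in unary. Everything that the players write is pushed onto the stack.

A \emph{round} begins with Eve writing a nonempty list, and continues with \emph{exchanges}. In an exchange, Adam writes a list $e_1y_1\cdots e_ly_l$ cell by cell, and then announces its end. After each of his cells, Eve either passes or answers with a cell. Her answers form her next list.

At the end of the exchange Eve has two options. She may start another exchange, provided that the letters of the answered cells, paired with those of her answers, form a word of $\mathcal R$. She may also \emph{object}, after which a new round starts.

Let $d_1z_1\cdots d_mz_m$ be Eve's list preceding the exchange. An objection consists of indices $1\le j\le m$ and $1\le i\le i'\le l+1$ such that $d_j$ is not among $e_i,\dots,e_{i'}$. Here $e_{l+1}$ is a dummy letter and $y_0=0$. The objection produces the following outputs:
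\[
\text{on $a$:}\quad z_j,\ \text{and also } y_{i'}\text{ if }i'\le l;
\qquad\qquad
\text{on $b$:}\quad y_{i-1}+z_1+\dots+z_{j-1}.
\]
The arena implements this by popping the two lists. Eve selects the cells as she meets them, and the finite control remembers the set $\{e_i,\dots,e_{i'}\}$. Illegal choices lead to a sink without outputs.

Finally, after each of Adam's moves, Eve may output one number of her choice on $a$, by going round an incrementing loop.

\begin{proof}[of Theorem~\ref{thm:undec}]
We show that Eve wins if and only if $\mathcal R$ has an infinite path.

\smallskip\noindent\emph{Suppose that there is no infinite path.}
Adam copies the letters of Eve's list and writes $y_i=\max(z_1,\dots,z_i)$.

In any objection, $j$ then lies outside $[i,i']$. If $j<i$, then $y_{i-1}\ge z_j$. If $j>i'$, then $z_1+\dots+z_{j-1}\ge y_{i'}$. In both cases the output on $b$ is at least one of the outputs on $a$. So if there are infinitely many objections, $\Lim(a)$ implies $\Lim(b)$.

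Suppose that there are finitely many objections. Within a round, the lengths of Eve's lists do not increase. Infinitely many exchanges would therefore eventually follow an infinite path of $\mathcal R$. So Adam makes finitely many moves, $a$ has finitely many outputs, and Eve loses.

\smallskip\noindent\emph{Suppose that there is an infinite path $u_0,u_1,\dots$ of words of length $m$.}
Eve keeps numbers $0=z_0<z_1<\dots<z_m$, and uses $z_1,\dots,z_m$ in her lists. After each of Adam's moves she outputs the current time on $a$. She starts each round with $u_0$.

If her current word is $u_n=d_1\cdots d_m$, she embeds it greedily as a subsequence of Adam's letters. She answers the matched cells with the letters of $u_{n+1}$. If the embedding is completed, she starts another exchange.

Otherwise she can object. For each $j$, let $i_j$ be the first index with $y_{i_j}>z_{j-1}$, and let $i'_j$ be the first index with $y_{i'_j}\ge z_j$. Take $l+1$ when there is no such index. Then $i_j\le i'_j\le i_{j+1}$.

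If each interval $[i_j,i'_j]$ contained an occurrence of $d_j$, these occurrences would embed $u_n$, because adjacent letters differ. So some $(j,i_j,i'_j)$ is a legal objection. Its outputs on $a$ are at least $z_j$, and its output on $b$ is at most $mz_{j-1}$. Eve makes this objection and then adds $1$ to each of $z_j,\dots,z_m$.

If there are finitely many objections, then Adam moves infinitely often, so $\Lim(a)$ holds. The counter $b$ has finitely many outputs, and Eve wins.

Otherwise, let $j$ be the least index used in infinitely many objections. Then $z_{j-1}$ is eventually constant, so infinitely many outputs on $b$ are bounded by a constant. Moreover $z_j$ tends to infinity, and all sufficiently late objections use an index at least $j$. So the outputs on $a$ tend to infinity, and Eve wins.
\qed
\end{proof}

\head{Conclusion.}
On pushdown arenas, all Boolean combinations of boundedness requirements can be solved, while one implication between two requirements of tending to infinity cannot. Our algorithm is non-elementary in the number of counters. This is unavoidable for conditions given by formulas, but we do not know the complexity for conditions given by deterministic automata. We also leave open the extension of Theorem~\ref{thm:main} to higher-order pushdown arenas.

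\end{document}
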